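\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\def\Aut{\operatorname{Aut}}
\def\Out{\operatorname{Out}}
\def\Iso{\operatorname{Iso}}
\def\Eq{\operatorname{Eq}}
\def\Map{\operatorname{Map}}
\def\Path{\operatorname{Path}}
\def\Sym{\operatorname{Sym}}
\def\Alt{\operatorname{Alt}}
\def\Gerbe{\text{-}\mathbf{Gerbe}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The homotopy types that classify gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gerbes on a small site which are locally modelled on a family
$\mathcal{F}$ are classified by maps to a simplicial presheaf
$B\mathcal{F}$, and gerbes with band $L$ are classified by maps to a
homotopy fibre $F_{L}$. We prove converses to both statements, for
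$n$-gerbes with $1 \leq n \leq \infty$. On every site, the objects
$F_{L}$ are exactly the locally simply connected $(n+1)$-types. In
particular, every class in $H^{3}$ is the Giraud obstruction of a
band. The objects $B\mathcal{F}$ exhaust all $(n+1)$-types if and only
if the isotropy group $Z$ of the topos is trivial, and on every site
they include the Borel construction $X_{hZ}$ of each $(n+1)$-type $X$.
As a special case, every connected space is the classifying space of
the monoid of self-equivalences of some space.
\end{abstract}

\section*{Introduction}

Suppose that $\mathcal{C}$ is a small Grothendieck site, and that
$\mathcal{F}$ is a full subpresheaf of the diagram
$\mathbf{Grp}(\mathcal{C})$ of sheaves of groups, isomorphisms and
homotopies. Jardine \cite[Theorem 23, Corollary 24]{J}, extending work
of Breen \cite{Br1}, constructs a bijection
\begin{equation*}
[\ast,B\mathcal{F}] \cong \pi_{0}(\mathcal{F}\Gerbe)
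\end{equation*}
between morphisms in the homotopy category of simplicial presheaves
and equivalence classes of gerbes locally modelled on $\mathcal{F}$.
He also identifies Giraud's set $H^{2}(\mathcal{C},L)$ of gerbes with
band $L$ with $[\ast,F_{L}]$, where $F_{L}$ is a homotopy fibre of the
map from $B\mathcal{F}$ to its stack of bands \cite[Theorem 27,
Corollary 28]{J}.

This direction of the theory is now complete. Both bijections come
from equivalences of spaces, hold over any base, and extend to higher
gerbes, by the classification of fibre bundles in an $\infty$-topos
\cite{HTT}, \cite{W}, \cite{NSS}, \cite{GK}. Here an $n$-gerbe is a
locally connected $n$-type, $1 \leq n \leq \infty$, and any set
$\mathcal{F}$ of locally defined $n$-gerbes has a classifying object
$B\mathcal{F}$, which is an $(n+1)$-type.

These results start from gerbes and produce a coefficient object. The
present paper starts from an arbitrary coefficient object $X$, and
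produces the gerbes that it classifies.

The answer involves the isotropy group $Z$ of Funk, Hofstra and
Steinberg \cite{FHS}, a sheaf of groups which acts naturally on all
sheaves on $\mathcal{C}$. Theorem \ref{thm main} says that for every
$(n+1)$-type $X$, on every site, there is a set $\mathcal{F}$ of
acyclic $n$-gerbes with
\begin{equation*}
B\mathcal{F} \simeq X_{hZ},
\end{equation*}
where $X_{hZ}$ is the Borel construction. The group $Z$ is trivial for
the site of a topological space, for the site of smooth manifolds, and
for the usual big sites of schemes over a field. On such sites the
classification of gerbes is therefore exhaustive: every non-abelian
cohomology functor has the form
\begin{equation*}
[E,X] \cong \pi_{0}(\mathcal{F}\Gerbe(E)).
\end{equation*}
The hypothesis is exact. Theorem \ref{thm sites} says that the objects
$B\mathcal{F}$ exhaust the $(n+1)$-types if and only if $Z$ is trivial.

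For gerbes with a band, no hypothesis on the site is needed. Theorem
\ref{thm band} says that the objects $F_{L}$ are precisely the locally
simply connected $(n+1)$-types. For $n=1$ this means that every class
in $H^{3}(\mathcal{C},A)$, for every abelian sheaf $A$, is the
obstruction to realizing some band with centre $A$ by a gerbe.

The closest earlier results known to us concern groups and spaces.
Eilenberg and Mac Lane \cite{EM} showed that every class in
$H^{3}(\Gamma,A)$ is the obstruction of an abstract kernel; this is
the case of Theorem \ref{thm band} where $n=1$ and the site is a group
$\Gamma$. Every group is an outer automorphism group \cite{Mat},
\cite{DGG}, and every abelian group is the centre of an acyclic group
\cite{BDH}. Work on Kahn's problem \cite{CV}, \cite{BYL} prescribes
the fundamental group of $B\Aut(Q)$ for a simply connected space $Q$.
On the one-point site, our theorem prescribes the entire homotopy type
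of $B\Aut(Q)$ (Corollary \ref{cor point}), and we know of no earlier
proof even of this case. Our spaces $Q$ are not simply connected, so
we do not settle Schlessinger's problem on realizing rational
homotopy types by simply connected $Q$, for which see \cite{BLZ}.

The universal gerbe is constructed as a composite $Q \to R \to X$ of
acyclic maps. The map $R \to X$ is a Kan--Thurston resolution
\cite{KT} by a $1$-type. Its fibres remember the higher homotopy of
$X$, as in Dror's study of acyclic spaces \cite{Dr}, but they can have
unwanted symmetries. The fibres of $Q \to R$ are classifying objects of
acyclic groups which are designed to remove these symmetries. Encoding
a graph in an amalgam of rigid groups is a familiar device. What is
needed here is an encoding which is also acyclic and commutes with
inverse image functors.

The main results, Theorems \ref{thm main}, \ref{thm sites} and
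\ref{thm band}, are proved in Section 5. Section 1 gives a criterion
for a composite of acyclic maps to be universal. Section 2 constructs
$R$, and Sections 3 and 4 construct $Q$.

\tableofcontents

\section{Classifying objects and acyclic maps}

Write $\mathcal{E}$ for the category of sheaves on $\mathcal{C}$, and
$\mathcal{X}$ for the $\infty$-category obtained from simplicial
presheaves, or equivalently simplicial sheaves, by inverting the local
weak equivalences \cite{JL}. This is a hypercomplete $\infty$-topos
\cite[6.5.2]{HTT}. Pullbacks, pushouts and fibres in $\mathcal{X}$ are
the homotopy invariant ones. Homotopy groups are sheaves, taken at
local base points. An \emph{$n$-type} is an object whose homotopy
groups vanish above degree $n$; there is no condition if $n=\infty$. A
\emph{cover} is a map which is an epimorphism on sheaves of path
components.

Let $\mathcal{U}(E)$ be the large space of objects over $E$ and their
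equivalences, and write $\Eq_{E}(A,A')$ for its path spaces. The
functor $\mathcal{U}$ takes colimits to limits \cite[6.1.3]{HTT}. Write
$Q_{x}$ for the pullback of a map $Q \to X$ along $x: E \to X$. The map
$Q \to X$ is \emph{univalent} \cite{GK} if its classifying map $X \to
\mathcal{U}$ is a monomorphism, which means that all transport maps
\begin{equation*}
\Path(x,x') \to \Eq_{E}(Q_{x},Q_{x'})
\end{equation*}
are equivalences. It suffices to check this when $E$ is an object of
$\mathcal{C}$ and $x,x'$ factor through a given cover of $X$.

An \emph{$n$-gerbe} over $E$ is a map to $E$ whose fibres are locally
connected $n$-types, where connected includes non-empty. Throughout,
$1 \leq n \leq \infty$. Suppose that $\mathcal{F}$ is a set of
$n$-gerbes, each defined over some object of $\mathcal{C}$. The
$n$-gerbes over $E$ which are locally equivalent to pullbacks of
members of $\mathcal{F}$ form a subspace $\mathcal{F}\Gerbe(E)$ of
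$\mathcal{U}(E)$. This subfunctor is representable \cite[6.1.6]{HTT},
\cite{GK}:
\begin{equation}\label{eq class}
\Map(E,B\mathcal{F}) \simeq \mathcal{F}\Gerbe(E).
\end{equation}
Spaces of equivalences between $n$-types are $n$-types, so
$B\mathcal{F}$ is an $(n+1)$-type. An object $X$ has the form
$B\mathcal{F}$ if and only if there is a univalent $n$-gerbe $Q \to X$.
In that case one can take for $\mathcal{F}$ the fibres $Q_{x}$ at
sections $x$ defined on objects of $\mathcal{C}$.

For sheaves of groups $G,G'$, evaluation at the base point gives the
standard equivalence of internal objects
\begin{equation}\label{eq maps}
\underline{\Eq}(BG,BG') \simeq \underline{\Iso}(G,G')_{hG'},
\end{equation}
where $G'$ acts by conjugation.

\begin{remark}\label{rem one}
The right side of (\ref{eq maps}) is the groupoid of isomorphisms and
homotopies in $\mathbf{Grp}(\mathcal{C})$. The nerve of a full
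subpresheaf of $\mathbf{Grp}(\mathcal{C})$ therefore maps
monomorphically to $\mathcal{U}$, by $G \mapsto BG$, and its image is
the object defined by (\ref{eq class}). Conversely, any set of
$1$-gerbes can be replaced by the full subpresheaf on their
automorphism sheaves. For $n=1$, the objects $B\mathcal{F}$ of this
paper are thus exactly those of \cite{J}.
\end{remark}

The site need not have enough points, and we use the following
substitute. Call a construction on sheaves \emph{geometric} if it is
built from finite limits and countable colimits. Call a condition
geometric if it requires countably many geometrically constructed maps
to be isomorphisms. Conditions requiring such maps to be epimorphisms
or monomorphisms are of this kind.

\begin{lemma}\label{lem transfer}
Consider data consisting of countably many sheaves, and countably many
maps between sheaves constructed geometrically from them. If one
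geometric condition on the data implies another in the category of
sets, then it does so in every Grothendieck topos.
\end{lemma}

\begin{proof}
Data satisfying the first condition are the models of a countable
geometric theory. The classifying topos of such a theory has enough
points, by the completeness theorem of Makkai and Reyes \cite[6.2]{MR}.
The second condition holds at every point of this topos, hence for the
generic model, and hence for all of its inverse images.
\end{proof}

Being a local weak equivalence is a geometric condition on a map of
simplicial sheaves. Indeed, after applying $\mathrm{Ex}^{\infty}$ and
the mapping path construction, it becomes the local right lifting
property for all $\partial\Delta^{m} \subset \Delta^{m}$
\cite[Chapter 4]{JL}.

A map $f: A \to A'$ of $\mathcal{X}$ is \emph{acyclic} if the
codiagonal $A' \sqcup_{A} A' \to A'$ is an equivalence. Equivalently,
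restriction along $f$ is a monomorphism on all mapping spaces. For
spaces, this says that the fibres of $f$ have the integral homology of
a point \cite[Theorem 2.1]{R}. Acyclic maps are closed under
composition and colimits, and they are preserved by sheafification.
Since colimits are universal, acyclicity is stable under base change
and can be checked on a cover of the target. The fibres of an acyclic
map are locally connected, by Lemma \ref{lem transfer}.

\begin{lemma}\label{lem factor}
Suppose that $f: A \to A'$ is acyclic, and that $h: A \to Y$ kills the
kernel of $\pi_{1}(f)$ at all local base points. Then $Y \to Y
\sqcup_{A} A'$ is an equivalence. In particular, $h$ factors through
$f$, and the space of factorizations is contractible.
\end{lemma}

\begin{proof}
For spaces, $h$ factors through $f$ by the universal property of the
plus construction \cite[Lemma 3.4]{R}. Then $Y \sqcup_{A} A' \simeq Y
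\sqcup_{A'} (A' \sqcup_{A} A') \simeq Y$.

In general, represent $f$ and $h$ by maps of simplicial sheaves and
apply $\mathrm{Ex}^{\infty}$. Acyclicity of $f$ and the first
conclusion each say that a map involving a double mapping cylinder is
a local weak equivalence. The hypothesis on $h$ says that the sheaf of
loops $\gamma$ with null-homotopies of both $f\gamma$ and $h\gamma$
maps onto the sheaf of loops with a null-homotopy of $f\gamma$. All of
these conditions are geometric, so Lemma \ref{lem transfer} applies.
The space of factorizations is then non-empty, and it is a fibre of a
monomorphism.
\end{proof}

Write $\mathfrak{A}_{5}$ for the alternating group on five letters,
and also for the associated constant sheaf.

\begin{lemma}\label{lem compose}
Suppose that $Q \xrightarrow{p} R \xrightarrow{q} X$ are acyclic maps,
such that
\begin{itemize}
\item[1)] $p$ is univalent,
\item[2)] the fundamental groups of the fibres of $p$ are locally
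generated by images of homomorphisms from $\mathfrak{A}_{5}$, and
\item[3)] every locally defined homomorphism from $\mathfrak{A}_{5}$
to a fundamental group of a fibre of $q$ is trivial.
\end{itemize}
Then $qp$ is univalent.
\end{lemma}

\begin{proof}
Take $U \in \mathcal{C}$ and $x,x': U \to X$. Write $U_{x}$ for the
graph $U \to U \times X$ of $x$, and $p_{x}: Q_{x} \to R_{x}$ for the
pullback of $p$. The transport map for $qp$ is the composite
\begin{align*}
\Path(x,x') &\xrightarrow{a} \Eq_{U \times X}(U_{x},U_{x'})
\xrightarrow{b} \Eq_{U \times R}(R_{x},R_{x'}) \\
&\xrightarrow{c} \Eq_{U}(p_{x},p_{x'})
\xrightarrow{d} \Eq_{U}(Q_{x},Q_{x'}),
\end{align*}
where $\Eq_{U}(p_{x},p_{x'})$ is the space of equivalences of arrows
over $U$. We show that all four maps are equivalences.

A map $U_{x} \to U_{x'}$ over $U \times X$ is the same thing as a path
from $x$ to $x'$, and is always invertible. This deals with $a$.

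The map $U \times R \to U \times X$ is acyclic, and $\mathcal{U}$ takes
pushouts to pullbacks. Thus $\mathcal{U}(U \times X) \to \mathcal{U}(U
\times R)$ is a monomorphism. The map $b$ is its effect on a path
space, and so is an equivalence.

The map $c$ lies over $\Eq_{U}(R_{x},R_{x'})$. On the fibres over an
equivalence $e$, it is the transport map of $p$ for the two maps
$R_{x} \to R$ and $R_{x} \xrightarrow{e} R_{x'} \to R$. This is an
equivalence by 1).

The fibre of $d$ over $e: Q_{x} \to Q_{x'}$ is the space of
equivalences $R_{x} \to R_{x'}$ under $Q_{x}$ and over $U$, with
respect to the acyclic maps $p_{x}$ and $p_{x'}e$. By 2), the kernel of
each of these maps on $\pi_{1}$ is locally generated by images of
$\mathfrak{A}_{5}$. By 3), each map kills the kernel of the other.
Lemma \ref{lem factor} gives contractible spaces of maps under $Q_{x}$
and over $U$ between any two of $R_{x},R_{x'}$, including from each to
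itself. The fibre of $d$ is therefore contractible.
\end{proof}

\section{The Kan--Thurston construction}

We need a form of the Kan--Thurston theorem \cite{KT} which is strictly
functorial, uses no base points, and gives torsion-free groups. The
argument follows those of Baumslag, Dyer and Heller \cite{BDH} and
Maunder \cite{Mau}.

Every torsion-free group $G$ embeds in a torsion-free acyclic group.
To see this, let $m(G)$ be the HNN extension of $G \times G$ with two
stable letters, which conjugate $(g,1)$ to $(1,g)$ and to $(g,g)$
respectively. It is torsion-free and contains $G = G \times 1$. The
union of the iterates $m^{k}(G)$ is a mitotic group, and mitotic groups
are acyclic \cite[Section 4]{BDH}.

\begin{lemma}\label{lem KT}
There is an endofunctor $R$ of simplicial sets and a natural acyclic
map $R(X) \to X$, such that every component of $R(X)$ is aspherical
with torsion-free fundamental group.
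\end{lemma}

\begin{proof}
Call a semi-simplicial set \emph{regular} if each of its simplices has
distinct vertices. We construct acyclic simplicial sets $A^{m}$, with
coface maps and compatible maps $A^{m} \to \Delta^{m}$. For a
semi-simplicial set $K$, write $K \otimes A$ for the coend, which has
one copy of $A^{m}$ for each $m$-simplex. Write $\partial A^{m}$ for
this coend when $K$ is the boundary of the $m$-simplex. We arrange that
the following holds:
\begin{itemize}
\item[$(\ast)$] If $K$ is regular, then the components of $K \otimes
A$ are aspherical with torsion-free fundamental groups, and $K'
\otimes A \to K \otimes A$ is injective on all fundamental groups for
every $K' \subset K$.
\end{itemize}

Put $A^{0} = \Delta^{0}$ and $A^{1} = \Delta^{1}$. Then $(\ast)$ holds
in dimensions at most $1$. Suppose that $m \geq 2$ and that $(\ast)$
holds in dimensions below $m$. The object $\partial A^{m}$ is connected
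and aspherical, and its fundamental group embeds in a torsion-free
acyclic group $G$. Let $A^{m}$ be the mapping cylinder of a
corresponding map $\partial A^{m} \to BG$. Extend $\partial A^{m} \to
\partial\Delta^{m}$ to $A^{m} \to \Delta^{m}$ by using the contraction
of $\Delta^{m}$ onto its last vertex.

We prove $(\ast)$ for finite $K$ of dimension at most $m$ by induction
on the number of simplices. A proper subobject $K'$ lies in a subobject
$K''$ obtained by deleting one maximal simplex, of dimension $k$ say.
By regularity, the boundary of this simplex embeds in $K''$. Thus
\begin{equation*}
K \otimes A = (K'' \otimes A) \cup_{\partial A^{k}} A^{k},
\end{equation*}
where both maps out of $\partial A^{k}$ are injective on fundamental
groups. This is a graph of aspherical spaces with injective edge maps.
Its components are therefore aspherical, the vertex groups inject, and
every element of finite order is conjugate into a vertex group
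\cite{SW}. This gives $(\ast)$ for $K$. Infinite $K$ are handled by
filtered colimits.

The map $K \otimes A \to K \otimes \Delta$ is acyclic, by induction on
skeleta, because acyclic maps are closed under homotopy colimits.

For a simplicial set $X$, let $X^{u}$ be the regular semi-simplicial
set whose $m$-simplices are the pairs consisting of an $m$-simplex of
$X$ and a sequence $i_{0} < \dots < i_{m}$ of natural numbers; this is
Segal's unravelling \cite{S}. The natural map $X^{u} \otimes \Delta \to
X$ is a weak equivalence. Indeed, both sides preserve colimits and
monomorphisms, so it suffices to take $X = \Delta^{k}$. The source is
then the nerve of the poset $\{0,\dots,k\} \times \mathbb{N}$, in which
$(a,i) < (b,j)$ if $a \leq b$ and $i<j$, and this poset is directed.
Now put $R(X) = X^{u} \otimes A$.
\end{proof}

\begin{corollary}\label{cor KT}
Suppose that the simplicial sheaf $X$ is an $(n+1)$-type. Then there
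is an acyclic map $q: R \to X$ of simplicial sheaves such that $R$ is a
$1$-type, the fibres of $q$ are $n$-types, and $q$ satisfies condition
3) of Lemma \ref{lem compose}.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem KT} in sections, and sheafify. The result is an
acyclic map from a $1$-type with torsion-free sheaves of fundamental
groups. For a fibre $R_{x}$ there are exact sequences
\begin{equation*}
\pi_{k+1}X \to \pi_{k}R_{x} \to \pi_{k}R.
\end{equation*}
They show that $R_{x}$ is an $n$-type. They also show that a
homomorphism $\mathfrak{A}_{5} \to \pi_{1}R_{x}$ lands in the abelian
image of $\pi_{2}X$. Such a homomorphism is trivial, since
$\mathfrak{A}_{5}$ is perfect.
\end{proof}

\section{The group of a structure}

Let $\Sym$ be the group of all permutations of $\mathbb{Z}$, and let
$\Alt$ be the normal subgroup of even permutations with finite support.
Let $\sigma$ be the shift $i \mapsto i+1$, and let $\tau$ be the
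$3$-cycle $(0\ 1\ 2)$. The centralizer of $\sigma$ is $\langle \sigma
\rangle$. The centralizers of $\{\sigma,\tau\}$ and of $\Alt$ are
trivial. We use three classical facts:
\begin{itemize}
\item $\Sym$ is acyclic \cite{HM};
\item $\Sym$ is the normal closure of any element with infinite support
\cite[8.1]{DM};
\item if $\Alt \subset T \subset \Sym$, then every automorphism of $T$
is conjugation by an element of $\Sym$ \cite[8.2]{DM}.
\end{itemize}

\begin{lemma}\label{lem block}
Every countable subgroup of $\Sym$ lies in a countable subgroup $T$
containing $\Alt$ and $\sigma$, such that $T$ is acyclic, every
automorphism of $T$ is inner, and $T$ is the normal closure of each of
its elements with infinite support.
\end{lemma}

\begin{proof}
Let $T$ be the union of an increasing sequence of countable subgroups
$T(i)$, where $T(0)$ is generated by the given group, $\Alt$ and
$\sigma$. Choose $T(i+1)$ so that
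\begin{itemize}
\item[a)] the map $\tilde{H}_{\ast}(T(i)) \to \tilde{H}_{\ast}(T(i+1))$
on integral homology is zero,
\item[b)] $T(i+1)$ contains every $\pi$ with $\pi\sigma\pi^{-1} \in
T(i)$, and
\item[c)] if $a,b \in T(i)$ and $a$ has infinite support, then $b$ is
a product of $T(i+1)$-conjugates of $a^{\pm 1}$.
\end{itemize}
Each requirement needs only countably many new elements. For a) and c)
this follows from the first two facts above, and for b) from the
countability of the centralizer of $\sigma$. By b), $T$ is its own
normalizer in $\Sym$, so its automorphisms are inner by the third fact.
\end{proof}

Fix a strictly increasing chain
\begin{equation*}
T^{0} \subset T^{1} \subset \dots \subset T^{11}
\end{equation*}
of groups as in Lemma \ref{lem block}, as follows. Let $\Sigma_{0} =
\mathfrak{A}_{5}$ act freely on $\mathbb{Z}$, and choose $T^{0} \supset
\Sigma_{0}$. There are uncountably many isomorphism classes of finitely
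generated simple groups \cite{C}, so there is an infinite one,
$\Sigma_{k}$, which does not embed in the countable group $T^{k-1}$.
Let it act freely on $\mathbb{Z}$, and choose $T^{k} \supset T^{k-1}
\cup \Sigma_{k}$.

The group $T^{j}$ is generated by copies of $\Sigma_{k}$ if $j \geq k$,
and contains no copy of $\Sigma_{k}$ if $j<k$. It is freely
indecomposable, because it has the non-trivial normal torsion subgroup
$\Alt$.

A \emph{structure} is a set $M$ with three subsets
$\rho_{1},\rho_{2},\rho_{3}$ of $M^{3}$. A morphism of structures is a
function which preserves these relations. Write $\rho_{0}$ for the
diagonal of $M^{3}$. We attach to $M$ a set $I(M) = I_{0} \sqcup I_{1}
\sqcup I_{2}$, in which each element $x$ has a \emph{colour} $c(x)$:
\begin{itemize}
\item $I_{0}$ consists of one element $o$, of colour $0$;
\item $I_{1}$ consists of elements $v_{1},v_{2}$ of colours $1,2$, and
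of the pairs $(m,i)$ with $m \in M$ and $1 \leq i \leq 3$, of colour
$2+i$;
\item $I_{2}$ consists of elements $e_{1},e_{2}$ of colours $6,7$, and
of the pairs $(t,j)$ with $t \in \rho_{j}$ and $0 \leq j \leq 3$, of
colour $8+j$.
\end{itemize}
Define a relation $\prec$ on $I(M)$ by
\begin{equation*}
o \prec y \ \ (y \neq o), \qquad
v \prec e_{1},e_{2} \ \ (v \in I_{1}), \qquad
(m_{i},i) \prec ((m_{1},m_{2},m_{3}),j).
\end{equation*}

Every bijection $I(M) \to I(M')$ which preserves colours and $\prec$
comes from a unique isomorphism of structures. Indeed, colours $3,4,5$
give three bijections $M \to M'$. They coincide because of colour $8$,
and they carry $\rho_{j}$ onto $\rho'_{j}$ because of colour $8+j$.

For each $x \in I(M)$ take a copy $T_{x}$ of $T^{c(x)}$, and write
$a_{x}$ for the element corresponding to $a$. Define $N(M)$ to be the
quotient of the free product of the groups $T_{x}$ by the relations
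\begin{equation}\label{eq rel}
a_{x}\,b_{y}\,a_{x}^{-1} = (aba^{-1})_{y} \qquad (x \prec y).
\end{equation}
These make sense because $x \prec y$ implies $c(x)<c(y)$. The
construction is functorial for all morphisms of structures.

Let $N_{k}$ be defined in the same way, using only $I_{0},\dots,I_{k}$.
Thus $N_{0} = T_{o}$ and $N_{2} = N(M)$. For $k=1,2$ and $y \in I_{k}$,
let $S_{y} \subset N_{k-1}$ be the subgroup generated by the $T_{x}$
with $x \prec y$. It acts on $T_{y}$ by conjugation, through the
homomorphism $N_{k-1} \to \Sym$ given by $a_{x} \mapsto a$. Inducing
these actions gives an action of $N_{k-1}$ on a free product $P_{k}$,
whose factors are copies of the $T_{y}$ indexed by the set
\begin{equation*}
\Omega_{k} = \bigsqcup_{y \in I_{k}} N_{k-1}/S_{y}.
\end{equation*}
Then
\begin{equation}\label{eq semi}
N_{k} = P_{k} \rtimes N_{k-1},
\end{equation}
since a homomorphism out of either side consists of a homomorphism on
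$N_{k-1}$ and an $S_{y}$-equivariant homomorphism on each $T_{y}$. The
factor indexed by $gS_{y}$ is $gT_{y}g^{-1}$. Note that $S_{y} = T_{o}$
for $y \in I_{1}$, while for $y \in I_{2}$
\begin{equation*}
S_{y} = P_{y} \rtimes T_{o}, \qquad
P_{y} = \langle T_{v} : v \in I_{1},\ v \prec y \rangle \subset P_{1}.
\end{equation*}

Free products and extensions of acyclic groups are acyclic, so
\emph{$N(M)$ is acyclic}. It is generated by copies of
$\mathfrak{A}_{5}$, since each $T_{x}$ is.

Let $J \subset T_{o}$ be the subgroup generated by $\sigma_{o}$ and
$\tau_{o}$.

\begin{lemma}\label{lem fixed}
For $k=1,2$, the following hold.
\begin{itemize}
\item[a)] The $J$-fixed points of $\Omega_{k}$ are the identity cosets
$S_{y}$, $y \in I_{k}$.
\item[b)] The group $J$ centralizes no non-trivial element of $P_{k}$.
\end{itemize}
The centralizer of $J$ in $N(M)$ is trivial.
\end{lemma}

\begin{proof}
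Statement a) implies b). For if $J$ centralizes a reduced word, then it
centralizes each letter. Each letter then lies in some $T_{y}$, by a),
and commutes there with $\sigma$ and $\tau$, which is impossible.

Statement a) is clear for $k=1$. For $y \in I_{2}$, we have
$N_{1}/S_{y} = P_{1}/P_{y}$ as $J$-sets. Every coset has a unique
representative whose reduced word does not end with a letter of
$P_{y}$, and $J$ preserves the set of these representatives. The
representative of a fixed coset is therefore centralized by $J$, and is
trivial by b) for $k=1$. This proves a) for $k=2$.

The last claim follows from b), the decompositions (\ref{eq semi}), and
the triviality of the centralizer of $J$ in $T_{o}$.
\end{proof}

Write $c_{g}$ for conjugation by $g$.

\begin{lemma}\label{lem rigid}
Every isomorphism $\phi: N(M) \to N(M')$ has the form $c_{g}N(f)$, for
a unique $g \in N(M')$ and a unique isomorphism of structures $f: M \to
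M'$.
\end{lemma}

\begin{proof}
Primes denote the objects attached to $M'$. We show by induction on $k$
that any isomorphism $\phi: N_{k} \to N'_{k}$, after composition with
an inner automorphism, has the form $a_{x} \mapsto a_{f(x)}$. Here $f$
is a bijection on $I_{0} \sqcup \dots \sqcup I_{k}$ which preserves
colours and $\prec$. The case $k=0$ is part of Lemma \ref{lem block}.
Suppose that $k \geq 1$.

The property of containing no copy of a given non-abelian simple group
is preserved by extensions and, by the Kurosh subgroup theorem, by free
products. So $N_{1}$ contains no copy of $\Sigma_{6}$, and $P_{2}$ is
the subgroup of $N_{2}$ generated by all copies of $\Sigma_{6}$.
Similarly, $P_{1}$ is the subgroup of $N_{1}$ generated by all copies
of $\Sigma_{1}$. Hence $\phi(P_{k}) = P'_{k}$. By the Kurosh theorem
again, $\phi$ carries the conjugates of the free factors of $P_{k}$
bijectively to those of $P'_{k}$.

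Consider the Bass--Serre tree of $P_{k}$. Its vertices of the first
kind are the elements $w$ of $P_{k}$. Its vertices of the second kind
are the conjugates of the free factors, and $w$ is joined to $wTw^{-1}$
for each free factor $T$. The group $N_{k}$ acts on this tree. On
vertices of the first kind, $P_{k}$ acts by left translation and
$N_{k-1}$ acts by conjugation, so the stabilizer of $1$ is $N_{k-1}$.
On vertices of the second kind the action is by conjugation.

The group $N_{k-1}$ normalizes two distinct free factors, namely
$T_{v_{1}},T_{v_{2}}$ if $k=1$, and $T_{e_{1}},T_{e_{2}}$ if $k=2$. So
$\phi(N_{k-1})$ fixes two distinct vertices of the second kind in the
tree of $P'_{k}$, and therefore fixes a vertex of the first kind
between them. After conjugating by an element of $P'_{k}$, we have
$\phi(N_{k-1}) \subset N'_{k-1}$. Equality holds, because both groups
are complements to $P'_{k}$. By induction, and after conjugating by an
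element of $N'_{k-1}$, we can assume that $\phi$ has the required form
on $N_{k-1}$. In particular, it is the identity on $T_{o}$.

By Lemma \ref{lem fixed} b), the only vertex of the first kind fixed by
$J$ is $1$. Every fixed vertex of the second kind is then adjacent to
$1$, and so is one of the groups $T_{y}$, $y \in I_{k}$, by Lemma
\ref{lem fixed} a). All of these groups are fixed by $J$. The same
holds for $M'$. Hence there is a bijection $f: I_{k} \to I'_{k}$ with
$\phi(T_{y}) = T_{f(y)}$.

View the restriction of $\phi$ to $T_{y}$ as an isomorphism $\psi:
T^{c(y)} \to T^{c(f(y))}$. The relations (\ref{eq rel}) for $x=o$ give
$\psi(aba^{-1}) = a\psi(b)a^{-1}$ for $a \in T^{0}$. Thus $a$ and
$\psi(a)$ induce the same conjugation on the target, and $\psi(a)=a$.
For arbitrary $b \in T^{c(y)}$ and $a \in \Alt$, it follows that
\begin{equation*}
bab^{-1} = \psi(bab^{-1}) = \psi(b)a\psi(b)^{-1},
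\end{equation*}
so that $\psi(b)=b$. The two groups are therefore equal as subgroups of
$\Sym$, and $c(f(y)) = c(y)$. Finally, for $x$ in $I_{0} \sqcup \dots
\sqcup I_{k-1}$, we have $x \prec y$ if and only if $T_{x} \subset
S_{y}$, that is, if and only if $T_{x}$ normalizes $T_{y}$. So $f$
preserves $\prec$, and the induction is complete.

The map $N(f)$ is the identity on $J$, so $g$ is unique by Lemma
\ref{lem fixed}. The elements $\sigma_{x}$, $x \in I(M')$, are
distinct, so $f$ is unique.
\end{proof}

A structure in a topos is a sheaf $M$ with three subsheaves of $M^{3}$.
The groups $T^{k}$ are countable, so the presentation (\ref{eq rel})
is a geometric construction. It defines a sheaf of groups $N(M)$, which
is the sheaf associated to $U \mapsto N(M(U))$. In particular, $BN(M)
\to \ast$ is acyclic, and $N(M)$ is locally generated by images of
$\mathfrak{A}_{5}$.

\begin{corollary}\label{cor rigid}
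For structures $M,M'$ in $\mathcal{E}/U$, the map
\begin{equation*}
\underline{\Iso}(M,M') \to \underline{\Eq}(BN(M),BN(M'))
\end{equation*}
is an equivalence over $U$.
\end{corollary}

\begin{proof}
Lemma \ref{lem rigid} holds in every Grothendieck topos. To see this,
apply Lemma \ref{lem transfer} to the data $(M,M',\phi)$. The sheaf of
all $g \in N(M')$ such that $\phi$ and $c_{g}$ agree on $\sigma_{o}$
and $\tau_{o}$ is constructed geometrically. It is a singleton in sets,
hence always, and so it defines a global section $g$. Likewise, the
sheaf
\begin{equation*}
\{ (m,m') \ |\ c_{g}^{-1}\phi(\sigma_{(m,1)}) = \sigma_{(m',1)} \}
\end{equation*}
is the graph of an isomorphism of structures $f$ with $\phi =
c_{g}N(f)$, since this is a geometric condition which holds in sets.
Any decomposition of $\phi$ satisfies the equations used to define $g$
and $f$, so the decomposition is unique.

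Apply this in all slices of $\mathcal{E}/U$. We obtain an isomorphism
\begin{equation*}
N(M') \times \underline{\Iso}(M,M') \cong \underline{\Iso}(N(M),N(M')),
\end{equation*}
under which $N(M')$ acts by translation on the first factor. Now use
(\ref{eq maps}).
\end{proof}

\section{The isotropy group}

For $U \in \mathcal{C}$, let $Z(U)$ be the group of natural
automorphisms of the pullback functor $U^{\ast}: \mathcal{E} \to
\mathcal{E}/U$. These groups form a sheaf $Z$, the \emph{isotropy
group} of $\mathcal{E}$ \cite{FHS}. It acts on every sheaf, and every
sheaf map is equivariant. The action is diagonal on products and
trivial on constant sheaves. If $Z$ acts trivially on all sheaves, then
$Z$ is trivial.

If $\mathcal{D}$ is a small full subcategory of $\mathcal{E}$ which
contains the sheaves associated to the objects of $\mathcal{C}$, then
every sheaf is canonically a colimit of objects of $\mathcal{D}$. Since
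$U^{\ast}$ preserves colimits, $Z(U)$ is also the automorphism group of
the restriction of $U^{\ast}$ to $\mathcal{D}$.

The group $Z$ acts on every simplicial sheaf $X$, and the Borel
construction $X_{hZ}$ preserves local weak equivalences. There is a
natural fibre sequence
\begin{equation}\label{eq borel}
X \to X_{hZ} \to BZ,
\end{equation}
in which the first map is a cover. For any map $Y \to X$ of simplicial
sheaves, the pullback of $Y_{hZ} \to X_{hZ}$ along this cover is $Y \to
X$.

\begin{example}\label{ex iso}
The isotropy group is trivial in the following cases.
\begin{itemize}
\item[1)] The site of open subsets of a space, or of a locale. The
representable sheaves are subterminal, so $Z$ acts trivially on them.
\item[2)] The site of smooth manifolds and open covers. An element of
$Z(U)$ acts on each $V \times U$ by a diffeomorphism. It fixes every
$\{v\} \times U$ pointwise, by naturality for the map $v: \ast \to V$.
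\item[3)] Affine schemes of finite type over a field, with the Zariski,
Nisnevich, \'etale or fppf topology. An element of $Z(U)$ acts on
$\mathbb{A}^{1}_{U}$ by an invertible multiplicative polynomial. A
multiplicative polynomial taking $1$ to $1$ is locally a monomial
$t^{m}$, and invertibility forces $m=1$. Every object of the site
embeds in a power of $\mathbb{A}^{1}$.
\end{itemize}
On the other hand, if $\mathcal{E}$ is the category of $\Gamma$-sets
for a group $\Gamma$, then $Z$ is $\Gamma$ with its conjugation action.
\end{example}

Suppose that $\mathcal{G}$ is a sheaf of groupoids, with sheaf of
objects $\mathcal{G}_{0}$ and sheaf of arrows $\mathcal{G}_{1}$. The
group $Z$ acts on $\mathcal{G}$ by automorphisms. The semidirect
product $\mathcal{G} \rtimes Z$ has the same objects as $\mathcal{G}$.
Its arrows $r \to r'$ are the pairs $(z,g)$ with $z \in Z$ and $g: zr
\to r'$, and $(z',g')(z,g) = (z'z,\, g' \cdot z'(g))$. Its nerve is a
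model for $(B\mathcal{G})_{hZ}$.

The next result elaborates on the description of $Z$ as the
automorphism group of the universal model of a theory, which is due to
Awodey and Breiner; see \cite{H}.

\begin{lemma}\label{lem label}
There is a structure $M$ in $\mathcal{E}/\mathcal{G}_{0}$, with an
action of $\mathcal{G} \rtimes Z$, such that for all $r,r' \in
\mathcal{G}_{0}(U)$ the action gives a bijection from the arrows $r \to
r'$ of $(\mathcal{G} \rtimes Z)(U)$ to the isomorphisms $M_{r} \to
M_{r'}$ over $U$.
\end{lemma}

\begin{proof}
Choose $\mathcal{D}$ as above, containing $\mathcal{G}_{1}$. Well-order
the set of morphisms of $\mathcal{D}$, and let $\Lambda$ be the
resulting constant ordered sheaf. Let $Y$ be the coproduct of the
objects of $\mathcal{D}$, and let $W_{r}$ be the sheaf of arrows of
$\mathcal{G}$ with target $r$. Put
\begin{equation*}
M_{r} = \Lambda \sqcup Y \sqcup W_{r},
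\end{equation*}
with the relations
\begin{align*}
\rho_{1} &= \{ (\lambda,\mu,\mu) \ |\ \lambda \leq \mu
\text{ in } \Lambda \}, \\
\rho_{2} &= \{ (\lambda,y,\lambda(y)) \ |\ \lambda: D \to D'
\text{ in } \mathcal{D},\ y \in D \}, \\
\rho_{3} &= \{ (h,k,hk) \ |\ h \in W_{r},\ k \in \mathcal{G}_{1}
\subset Y,\ hk \in W_{r} \text{ is defined} \}.
\end{align*}
An arrow $(z,g)$ acts by the identity on $\Lambda$, by $z$ on $Y$, and
by $h \mapsto g \cdot z(h)$ on $W_{r}$. This defines an action by
isomorphisms of structures. The arrow is determined by its action:
$z$ is determined by the action on $Y$, and $g$ is the image of
$1_{r}$.

Suppose that $\theta: M_{r} \to M_{r'}$ is an isomorphism. Each of the
three summands is the image of a projection of one of the relations, so
$\theta$ respects the summands.

We claim that the order automorphism $\theta$ of $\Lambda$ is the
identity. Suppose inductively that it fixes all constant sections below
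$\lambda$. Locally, $\theta(\lambda)$ and $\theta^{-1}(\lambda)$ are
constant sections $\mu$ and $\nu$. Over any non-initial object where
this is so, $\mu<\lambda$ would contradict injectivity. If
$\mu>\lambda$ then $\nu<\lambda$, which gives the contradiction
$\lambda = \theta(\nu) = \nu$. So $\theta(\lambda)=\lambda$, and the
claim follows.

Since $\theta$ preserves $\rho_{2}$, it now preserves each summand $D$
of $Y$ (take $\lambda = 1_{D}$), and commutes with all morphisms of
$\mathcal{D}$. Its restriction to $Y$ is therefore the action of some
$z \in Z(U)$. Put $g = \theta(1_{r}) \in W_{r'}$. For $k \in W_{r}$ we
have $(1_{r},k,k) \in \rho_{3}$, where the middle entry is regarded as
a section of $Y$. Hence $(g,z(k),\theta(k)) \in \rho_{3}$. Taking $k =
1_{r}$ shows that $g$ has source $zr$, and in general $\theta(k) = g
\cdot z(k)$. Thus $\theta$ is the action of $(z,g)$.
\end{proof}

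\begin{corollary}\label{cor one}
Suppose that the simplicial sheaf $R$ is a $1$-type. Then there is an
acyclic univalent $1$-gerbe $p: Q \to R_{hZ}$ which satisfies condition
2) of Lemma \ref{lem compose}.
\end{corollary}

\begin{proof}
Let $\mathcal{G}$ be the sheaf of fundamental groupoids of $R$. The map
$R \to B\mathcal{G}$ is a local weak equivalence of simplicial sheaves,
so $R_{hZ} \simeq B(\mathcal{G} \rtimes Z)$. Take $M$ as in Lemma
\ref{lem label}. The groupoid $\mathcal{G} \rtimes Z$ acts on $BN(M)
\to \mathcal{G}_{0}$; let $p$ be the map from the homotopy colimit of
this action to $B(\mathcal{G} \rtimes Z)$.

The pullback of $p$ along the cover $\mathcal{G}_{0} \to B(\mathcal{G}
\rtimes Z)$ is $BN(M) \to \mathcal{G}_{0}$. So $p$ is an acyclic
$1$-gerbe satisfying 2). For $r,r' \in \mathcal{G}_{0}(U)$, the paths
from $r$ to $r'$ are the arrows of $\mathcal{G} \rtimes Z$, and the
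transport map is the composite
\begin{equation*}
\Path(r,r') \to \Iso(M_{r},M_{r'}) \to \Eq_{U}(BN(M_{r}),BN(M_{r'})).
\end{equation*}
Both maps are equivalences, by Lemma \ref{lem label} and Corollary
\ref{cor rigid}.
\end{proof}

\section{Realization of classifying objects}

\begin{theorem}\label{thm main}
Suppose that $\mathcal{C}$ is a small site, that $1 \leq n \leq
\infty$, and that $X$ is an $(n+1)$-type on $\mathcal{C}$. Then there
is a set $\mathcal{F}$ of acyclic $n$-gerbes such that $B\mathcal{F}
\simeq X_{hZ}$. There are thus equivalences
\begin{equation*}
\Map(E,X_{hZ}) \simeq \mathcal{F}\Gerbe(E),
\end{equation*}
natural in the simplicial presheaf $E$. If $n=1$, then $\mathcal{F}$
can be taken to be a full subpresheaf of $\mathbf{Grp}(\mathcal{C})$.
\end{theorem}

\begin{proof}
Represent $X$ by a simplicial sheaf, and choose $q: R \to X$ as in
Corollary \ref{cor KT}. The map $q_{hZ}: R_{hZ} \to X_{hZ}$ pulls back
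to $q$ along the cover $X \to X_{hZ}$. It is therefore an acyclic
$n$-gerbe which satisfies condition 3) of Lemma \ref{lem compose}.
Choose $p: Q \to R_{hZ}$ as in Corollary \ref{cor one}. The composite
\begin{equation*}
Q \xrightarrow{p} R_{hZ} \xrightarrow{q_{hZ}} X_{hZ}
\end{equation*}
is an acyclic $n$-gerbe, and it is univalent by Lemma
\ref{lem compose}. Let $\mathcal{F}$ be its set of fibres. The
remaining statements follow from (\ref{eq class}) and Remark
\ref{rem one}.
\end{proof}

The isotropy group is a real obstruction to realizing $X$ itself.

\begin{lemma}\label{lem nec}
If $X$ is the base of a univalent map, then $X \to X_{hZ}$ has a
retraction in $\mathcal{X}$, and $Z$ acts trivially on the sheaf
$\pi_{0}X$.
\end{lemma}

\begin{proof}
Represent the univalent map by a map $Q \to X$ of simplicial sheaves.
It is the pullback of $Q_{hZ} \to X_{hZ}$, so the monomorphism $X \to
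\mathcal{U}$ extends over $X_{hZ}$. Since $X \to X_{hZ}$ is a cover,
the extension lands in the subobject $X$ of $\mathcal{U}$. This is the
retraction. It follows that the quotient map $\pi_{0}X \to
\pi_{0}(X_{hZ}) = (\pi_{0}X)/Z$ is a monomorphism.
\end{proof}

\begin{theorem}\label{thm sites}
Suppose that $\mathcal{C}$ is a small site and that $1 \leq n \leq
\infty$. The following are equivalent.
\begin{itemize}
\item[1)] The classifying objects $B\mathcal{F}$ of sets of $n$-gerbes
are, up to equivalence, exactly the $(n+1)$-types on $\mathcal{C}$.
\item[2)] Every sheaf of sets is equivalent to $B\mathcal{F}$ for some
set $\mathcal{F}$ of $n$-gerbes.
\item[3)] The isotropy group $Z$ is trivial.
\end{itemize}
\end{theorem}

\begin{proof}
Every $B\mathcal{F}$ is an $(n+1)$-type, so 3) implies 1) by Theorem
\ref{thm main}. Clearly 1) implies 2). If 2) holds, then $Z$ acts
trivially on every sheaf by Lemma \ref{lem nec}, and so $Z$ is trivial.
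\end{proof}

Statement 1) therefore holds for the three kinds of site listed in
Example \ref{ex iso}, and fails for the topos of $\Gamma$-sets whenever
$\Gamma \neq 1$. Here is its meaning for the one-point site, where
$\Aut(Q)$ denotes the monoid of homotopy self-equivalences of $Q$.

\begin{corollary}\label{cor point}
Every connected space $X$ is weakly equivalent to $B\Aut(Q)$ for some
acyclic CW complex $Q$. If $X$ is an $(n+1)$-type with $n \geq 1$, then
$Q$ can be chosen to be an $n$-type.

In particular, given a group $\Gamma$, a $\Gamma$-module $A$ and a
class $\kappa \in H^{3}(\Gamma,A)$, there is an acyclic group $G$ with
$\Out(G) \cong \Gamma$, whose centre is the module $A$, and whose
Eilenberg--Mac Lane class is $\kappa$.
\end{corollary}

\begin{proof}
The group $Z$ is trivial, so Theorem \ref{thm main} identifies $X$ with
a component of the space of acyclic $n$-types and their equivalences.
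The component of $Q$ is $B\Aut(Q)$. For the second statement, take $X$
to be the $2$-type with invariants $(\Gamma,A,\kappa)$. Then $Q \simeq
BG$, and the invariants of $B\Aut(BG)$ are $\Out(G)$, the centre of
$G$, and the Eilenberg--Mac Lane class.
\end{proof}

Suppose that $\mathcal{F}$ is a set of $n$-gerbes. As in
\cite[Section 4]{J}, a \emph{band} $L$ is a global section of the stack
of fundamental groupoids $\tau_{\leq 1}B\mathcal{F}$, and $F_{L}$ is
the fibre over $L$ of the map
\begin{equation*}
B\mathcal{F} \to \tau_{\leq 1}B\mathcal{F}.
\end{equation*}
By (\ref{eq class}), $\Map(E,F_{L})$ is the space of $n$-gerbes over
$E$ with an identification of their band with $L$.

\begin{theorem}\label{thm band}
Suppose that $\mathcal{C}$ is any small site and that $1 \leq n \leq
\infty$. A simplicial presheaf is equivalent to $F_{L}$, for some band
$L$ of $n$-gerbes, if and only if it is a locally simply connected
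$(n+1)$-type.
\end{theorem}

\begin{proof}
The condition is necessary, because $F_{L}$ is a fibre of the map from
an $(n+1)$-type to its $1$-truncation.

Suppose that $X$ is a locally simply connected $(n+1)$-type, and choose
$\mathcal{F}$ with $B\mathcal{F} \simeq X_{hZ}$. In the fibre sequence
(\ref{eq borel}), the fibre is locally simply connected and the base is
a $1$-type. Hence $\tau_{\leq 1}B\mathcal{F} \simeq BZ$. Let $L$ be the
band given by the base point of $BZ$. Then $F_{L} \simeq X$.
\end{proof}

Take $n=1$. The second homotopy sheaf of $F_{L}$ is the centre of $L$,
by (\ref{eq maps}). Locally simply connected $2$-types with second
homotopy sheaf identified with $A$ are classified by
$H^{3}(\mathcal{C},A)$ \cite[7.2.2]{HTT}. The class of $F_{L}$ is the
\emph{obstruction} of $L$ \cite[Chapter VI]{Gir}, \cite{Br2}. It
vanishes if and only if $L$ is the band of a gerbe.

\begin{corollary}
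Suppose that $A$ is an abelian sheaf on a small site $\mathcal{C}$.
Then every element of $H^{3}(\mathcal{C},A)$ is the obstruction of a
band with centre $A$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm band}, with $n=1$, to the $2$-type classified by
the given element.
\end{proof}

\begin{remark}
When $Z$ is non-trivial, we do not characterize the individual objects
$X$ which have the form $B\mathcal{F}$. Theorem \ref{thm main} gives a
sufficient condition, namely that $X$ is a Borel construction for the
isotropy action. Lemma \ref{lem nec} gives a necessary one.
\end{remark}

\end{document}
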